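\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\Lrad}{\Lambda_{\rm rad}}

\title[Half-horocycles in variable curvature]{Equidistribution of half-horocycles on geometrically finite surfaces of variable curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the geometrically finite surfaces of pinched negative curvature on which every dense half-horocycle is equidistributed. The answer is a condition on the lengths of the closed horocycles in the cusps. It is weaker than the condition assumed by Schapira, and it allows the Bowen--Margulis measure to be infinite. In finite area it always holds if the curvature lies in $[-4,-1]$, and it can fail as soon as $4$ is replaced by a larger number. When the Bowen--Margulis measure is finite, we also decide for each dense half-horocycle whether it is equidistributed.
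\end{abstract}
\maketitle

\section{Introduction}

By Furstenberg's theorem \cite{F}, all horocycles of a compact hyperbolic surface are equidistributed, and Marcus \cite{Ma} showed that constant curvature is not needed for this. Dani and Smillie \cite{DS} treated hyperbolic surfaces of finite area, where the closed horocycles are the only exceptions. We study what remains of their theorem, and of its versions in infinite area, when the surface has cusps and the curvature varies.

Throughout, $S=\Gamma\backslash X$ is a complete, oriented, nonelementary, geometrically finite surface with curvature in $[-b^2,-1]$. We write $(g^t)$ for the geodesic flow and $(h^s)$ for the unstable horocyclic flow, parametrized by arc length. The half-horocycle $(h^su)_{s\ge0}$ is called \emph{dense} if its closure contains the nonwandering set of $(g^t)$. It is \emph{equidistributed} towards a nonzero Radon measure $m'$ if
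$$
\frac{\int_0^T\varphi(h^su)\,ds}{\int_0^T\psi(h^su)\,ds}\longrightarrow\frac{\int\varphi\,dm'}{\int\psi\,dm'}\qquad(T\to+\infty)
$$
for all $\varphi,\psi\in C_c(T^1S)$ with $\int\psi\,dm'>0$. The expected limit is the Burger--Roblin measure $m$, which is well defined up to a scalar when $\Gamma$ is divergent. Fix $o\in X$, put $|\gamma|=d(o,\gamma o)$, and let $\delta$ be the critical exponent of $\Gamma$.

After work of Burger \cite{Bu} and Roblin \cite{Ro}, Schapira proved equidistribution towards $m$ for symmetric arcs \cite{S2}, and then for all dense half-horocycles \cite{S3}. In variable curvature, both results and the nondivergence theorem \cite{S1} behind them assume that each maximal parabolic subgroup $\Pi$, of critical exponent $\delta_\Pi$, satisfies
\begin{equation}\tag{$*$}
\#\{\gamma\in\Pi:\ |\gamma|\le t\}\asymp e^{\delta_\Pi t}.
\end{equation}
This forces $\delta_\Pi<\delta$ and the finiteness of the Bowen--Margulis measure. Later refinements, such as \cite{MS,Ed,TW}, concern constant curvature, where $(*)$ is automatic. The density criterion of \cite{S3} was extended in \cite{S4,BC}. To our knowledge, it was not known whether $(*)$ can be dropped.

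It cannot, and we find the exact condition that replaces it. Given a cusp, let $\lambda(t)$ be the length of the closed horocycle at depth $t$ in it, and set
$$
A(t)=\frac1{\lambda(t/2)},\qquad G(L,t)=\sum_{\gamma\in\Gamma,\ |\gamma|\le L}\frac{A(t-|\gamma|)}{A(t)}.
$$
The function $A$ is comparable to the left side of $(*)$. Our condition on the cusp is
\begin{equation}\tag{C}
\lim_{L\to\infty}\ \liminf_{t\to\infty}\ G(L,t)=\infty .
\end{equation}
It depends neither on $o$ nor on the origin of depths. Let $\EE$ be the set of vectors whose horocycle is centered in the limit set.

\begin{thm}\label{main}
The following are equivalent.
\begin{enumerate}
\item Every cusp of $S$ satisfies {\rm(C)}.
\item $\Gamma$ is divergent, and every dense half-horocycle is equidistributed towards $m$.
\item Every dense half-horocycle is equidistributed towards some measure, which may depend on it.
\end{enumerate}
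If they fail, then for $u$ in a residual subset of $\EE$ the half-horocycle $(h^su)_{s\ge0}$ is dense and is equidistributed towards no measure.
\end{thm}

Under $(*)$, the terms $\gamma\in\Pi$ alone give (C), so we recover the equidistribution theorem of \cite{S3}. Suppose instead that $\lambda'/\lambda$ has a limit in each cusp. Then $G(L,t)\to\sum_{|\gamma|\le L}e^{-\delta_\Pi|\gamma|}$, and the theorem says that all dense half-horocycles are equidistributed if and only if $\Gamma$ is divergent. Cusps of this kind are used in \cite{DOP,Pe} to build convergent groups, and divergent groups with infinite Bowen--Margulis measure.

When the Bowen--Margulis measure is finite, the same function $G$ detects the exceptional orbits. Fix disjoint neighbourhoods of the cusps, bounded by closed horocycles. An \emph{excursion} of $u$ is a maximal interval $[t_1,t_2]\subset(0,\infty)$ during which $g^{-t}u$ is based in one of them. In $X$ it takes place in a horoball. We call it \emph{positive} if the center of this horoball lies on the same side of the geodesic of $u$ as $(h^su)_{s>0}$.

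\begin{thm}\label{pointwise}
Assume that the Bowen--Margulis measure is finite, and let $(h^su)_{s\ge0}$ be dense. If
$$
G(t_1,t_2)\longrightarrow\infty\quad\text{along the positive excursions }[t_1,t_2]\text{ of }u,
$$
or if there are only finitely many of these, then $(h^su)_{s\ge0}$ is equidistributed towards $m$. Otherwise it is equidistributed towards no measure.

Moreover, if some cusp does not satisfy {\rm(C)}, there is a horocycle whose two halves are dense and of which exactly one half is equidistributed.
\end{thm}

Here $G$ is the function of the cusp being visited. By \cite{S3}, the last phenomenon does not occur in constant curvature. Finally, we find the pinching that guarantees (C).

\begin{thm}\label{pinching}
\begin{enumerate}
\item Condition {\rm(C)} holds if $b<2\delta$. It also holds if $S$ has finite area and $b\le2$.
\item If $S$ has finite area and $b<2$, then $m$ is finite, and for every nonperiodic orbit and every $\varphi\in C_c(T^1S)$,
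$$
\frac1T\int_0^T\varphi(h^su)\,ds\longrightarrow\frac1{m(T^1S)}\int\varphi\,dm .
$$
\item Let $S_0$ be a nonelementary geometrically finite hyperbolic surface with a cusp, of critical exponent $\delta_0$, and let $b>2\delta_0$. Then $S_0$ carries a geometrically finite metric with curvature in $[-b^2,-1]$ for which {\rm(C)} fails, although $\delta_\Pi<\delta$ for all cusps and the Bowen--Margulis measure is finite. This metric has finite area if $S_0$ has.
\end{enumerate}
\end{thm}

Taking $\delta_0=1$, we see that the ratio form of the Dani--Smillie theorem holds for all finite area surfaces with curvature in $[-b^2,-1]$ if and only if $b\le2$. In infinite area $\delta_0$ can be arbitrarily close to $1/2$ \cite{Be}, so there are counterexamples for every $b>1$. Cusps with oscillating curvature, and the threshold $b=2$, appear in the work of Dal'bo, Peign\'e, Picaud and Sambusetti \cite{DPPS} on volume growth. Our examples are modelled on theirs.

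As in \cite{S2}, we obtain invariant transverse measures from the fact that an arc has only two ends. We do not pass through averages for the Patterson--Sullivan measure, and this is what frees us from $(*)$. We also use the classification of invariant measures, due to Roblin \cite{Ro} when the Bowen--Margulis measure is finite and to Choi and Kim \cite{CK} in general.

Section \ref{prelim} contains the preliminaries, and section \ref{classif} a short proof of this classification for surfaces. The three theorems are proved in sections \ref{proofmain}, \ref{proofpointwise} and \ref{proofpinching}.

\section{Preliminaries}\label{prelim}

\subsection*{Geometry}
Let $\overline X=X\cup\partial X$. The Busemann cocycle $\beta_\xi(x,y)=\lim_{w\to\xi}(d(x,w)-d(y,w))$ and the Gromov product are related by
$$
\beta_\xi(x,o)=d(o,x)-2(\xi|x)_o .
$$
The Gromov product is continuous on $\overline X\times\overline X$, and infinite only on the diagonal of $\partial X$. Up to a bounded error, it is the distance from $o$ to the geodesic joining its arguments.

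The limit set $\Lambda$ is the union of the radial limit set $\Lrad$ and of finitely many orbits of parabolic points, one for each cusp \cite{Bo}. Pairs of fixed points of hyperbolic elements are dense in $\Lambda^2$. Their translation lengths generate a dense subgroup of $\R$ \cite{Da1}. We take $o$ on the axis of a hyperbolic element $a_0$, and fix $R_0>|a_0|$.

\subsection*{Horocycles}
The space of horocycles is $\HH=\partial X\times\R$, where $H=(\xi,\tau)$ stands for $\{x:\beta_\xi(x,o)=\tau\}$. The \emph{depth} of $x$ in $H$, or in the horoball bounded by $H$, is $\tau-\beta_\xi(x,o)$. Thus
\begin{equation}\label{action}
\tau(\gamma^{-1}H)=\tau(H)-\beta_\xi(\gamma o,o)=\text{depth of $\gamma o$ in $H$}.
\end{equation}
Since triangles are thin, along a unit speed geodesic with both ends different from $\xi$ the depth has the form $r\mapsto \mathrm{const}-|r-r_0|+O(1)$.

A vector $u\in T^1X$ has endpoints $u^\pm$ and base point $\pi u$. Its orbit under $(h^s)$ consists of the outward normals to a horocycle centered at $u^-$. We orient the circle $\partial X$ so that $s\mapsto(h^su)^+$ is increasing. A horocycle centered in $\Lrad$ is dense in $\EE$ \cite{Da2}. A half-horocycle is dense if and only if its center is radial and is not the endpoint of a component of $\partial X\setminus\Lambda$ lying on its side \cite[Theorem 1.1 and section 5]{S3}. In particular, both halves are dense for all but countably many centers in $\Lambda$.

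\subsection*{Measures}
For $f\in C_c(T^1X)$, let $\bar f=\sum_\gamma f\circ\gamma\in C_c(T^1S)$, and let $\hat f\in C_c(\HH)$ be given by the integrals of $f$ along the orbits of $(h^s)$. Both maps are onto. A $\Gamma$-invariant Radon measure $\mu$ on $\HH$ defines an $(h^s)$-invariant measure $m_\mu$ by $m_\mu(\bar f)=\mu(\hat f)$.

A finite measure $\nu$ on $\partial X$ is \emph{conformal of dimension $\sigma$} if $e^{-\sigma\tau}d\nu\,d\tau$ is $\Gamma$-invariant. Patterson's construction gives one of dimension $\delta$ with support $\Lambda$. We use two results from \cite{Ro}.
\begin{itemize}
\item[(R1)] If a conformal measure of dimension $\sigma\ge0$ charges $\Lrad$, then $\sigma=\delta$ and $\Gamma$ is divergent, that is, $\sum e^{-\delta|\gamma|}=\infty$. If $\Gamma$ is divergent, the conformal measure $\nu$ of dimension $\delta$ is unique up to a scalar \cite[chapter 1]{Ro}.
\item[(R2)] If the Bowen--Margulis measure is finite, then $\Gamma$ is divergent, and $e^{-\delta t}\sum_{|\gamma|\le t}\mathrm{Dirac}(\gamma o)$ converges on $\overline X$ to a positive multiple of $\nu$ \cite[Th\'eor\`eme 4.1.1]{Ro}. Hence, if $O\subset\overline X$ is open and meets $\Lambda$, the number of $\gamma$ with $\gamma o\in O$ and $t\le|\gamma|\le t+1$ is $\asymp e^{\delta t}$ for large $t$.
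\end{itemize}
For divergent $\Gamma$, we put $\mu_{BR}=e^{-\delta\tau}d\nu\,d\tau$ and $m=m_{\mu_{BR}}$.

\subsection*{Cusps}
The following notation refers to one cusp. Let $\zeta$ be a corresponding parabolic point, and $Z=\Gamma\zeta$. Let $p$ be the generator of its stabilizer $\Pi$ which moves the points of $\partial X\setminus\{\zeta\}$ in the positive direction. Fix $\eta\ne\zeta$ in $\partial X$ and put
$$
D=[\eta,p\eta),\qquad U_M=\{\zeta\}\cup\bigcup_{|n|\ge M}p^nD\quad(M\ge2).
$$
The arc $D$ is a fundamental domain for $\Pi$ in $\partial X\setminus\{\zeta\}$, so its interior meets $\Lambda$. The $U_M$ form a basis of neighbourhoods of $\zeta$, and $\overline{U_2}\cap\overline D=\emptyset$.

Let $B$ be the horoball centered at $\zeta$ with $o\in\partial B$. For $z=\gamma\zeta$, put $B_z=\gamma B$ and $d_z=\beta_\zeta(\gamma^{-1}o,o)$, the signed distance from $o$ to $\partial B_z$. The points of $\Gamma o$ have depth bounded above in $B$, because a smaller horoball projects into a neighbourhood of the cusp which misses the image of $o$.

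For $t\in\R$, we take $\lambda(t)$ to be the length in $\Pi\backslash X$ of the horocycle at depth $t$ in $B$. For $n\neq0$, define $\ell_n$ by $A(\ell_n)=|n|$.

\begin{lem}\label{cusp}
\begin{enumerate}
\item $\frac12A\le A'\le\frac b2A$. In particular $A(t+O(1))\asymp A(t)$.
\item $|p^n|=\ell_n+O(1)$.
\item $\sum_{j\ge0}A(j)e^{-\delta j}<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
These facts are classical; see \cite{DOP,DPPS}. The first is the comparison estimate $-b\le\lambda'/\lambda\le-1$ \cite{HI}. At depth $\ell_n/2$, the rays from $o$ and $p^no$ to $\zeta$ are at horocyclic distance $1$, hence at a distance bounded above and below \cite{HI}. This gives (2). A Patterson measure $\nu$ satisfies $\nu(p^nD)\asymp e^{-\delta|p^n|}\nu(D)$ and $\nu(D)>0$. So $\sum e^{-\delta\ell_n}<\infty$, which gives (3).
\end{proof}

\begin{lem}\label{cosets}
For each $L$, only finitely many $z\in Z$ have $d_z\le L$. There is a constant $C$ such that, for all $L$ and $t$,
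$$
A(t)\,G(L,t)\le C\sum_{z\in Z,\ d_z\le L+C}A(t-d_z).
$$
\end{lem}

\begin{proof}
The $d_z$ are bounded below, and $\Pi$ acts cocompactly on $\partial B$. So each $z$ is of the form $\gamma\zeta$ with $|\gamma|\le d_z+O(1)$, which proves the first claim.

Fix $q\in\Gamma$ with $q\zeta\ne\zeta$. For any $\gamma$, one of $(\gamma^{-1}o|\zeta)_o$ and $(\gamma^{-1}o|q\zeta)_o$ is $O(1)$. Hence for one $\gamma'\in\{\gamma,\gamma q\}$, the point $z=\gamma'\zeta$ satisfies $d_z=|\gamma'|+O(1)$. Then $\gamma'o$ is within bounded distance of the ray $[o,z)$, and at distance $d_z+O(1)$ from $o$. So the map $\gamma\mapsto z$ has fibers of bounded size, and $d_z=|\gamma|+O(1)$.
\end{proof}

\section{Invariant measures on radial horocycles}\label{classif}

\begin{prop}[Roblin \cite{Ro}, Choi--Kim \cite{CK}]\label{unique}
Let $\mu\neq0$ be a $\Gamma$-invariant Radon measure on $\HH$, carried by $\Lrad\times\R$. Then $\Gamma$ is divergent and $\mu$ is a multiple of $\mu_{BR}$.
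\end{prop}

We include a proof for completeness. The strategy is that of \cite{CK}, and goes back to Sarig \cite{Sa}: one shows that $\mu$ is quasi-invariant under translations of $\tau$. On a circle the required covering argument is very simple.

\begin{fact}\label{cover}
Let $E\subset\partial X$ be compact, $F\subset\partial X$ Borel, and $J,J'$ compact intervals. Suppose that each point of $E$ lies in arbitrarily short open arcs $I$ such that some element of $\Gamma$ maps $I\times J$ into $(I\cap F)\times J'$. Then $\mu(E\times J)\le2\mu((E\cap F)\times J')$.
\end{fact}

\begin{proof}
Let $O\supset E$ be open. Take a minimal finite cover of $E$ by such arcs contained in $O$. It has multiplicity at most $2$, so $\mu(E\times J)\le2\mu((O\cap F)\times J')$. Let $O$ decrease to $E$.
\end{proof}

\begin{proof}[Proof of proposition \ref{unique}]
By ergodic decomposition we may assume that $\mu$ is ergodic.

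Suppose that $x_k=\gamma_k^{-1}o\to\alpha\in\partial X$ and $\gamma_k^{-1}\xi\to\omega\ne\alpha$. Let $W\ni\omega$ be an open arc with $\alpha\notin\overline W$, and let $q\in\Gamma$ satisfy $qW\subset W$. The arcs $I_k=\gamma_kW$ contain $\xi$ for large $k$, their lengths tend to $0$, and $\gamma_kq\gamma_k^{-1}$ maps $I_k$ into itself. By \eqref{action}, on horocycles centered at $\gamma_k\omega'\in I_k$ this element increases $\tau$ by $\beta_{\omega'}(x_k,q^{-1}x_k)$. As $\alpha$ and $q^{-1}\alpha$ lie outside $\overline W$,
\begin{equation}\label{shift}
\beta_{\omega'}(x_k,q^{-1}x_k)\longrightarrow\beta_\alpha(o,qo)-2(\omega'|\alpha)_o+2(\omega'|q^{-1}\alpha)_o
\end{equation}
uniformly in $\omega'\in\overline W$.

Fix a hyperbolic $a\in\Gamma$, with repelling point $a^-$, attracting point $a^+$ and translation length $l$. We first show that for almost every $\xi$ there is a sequence $(\gamma_k)$ with $(\alpha,\omega)=(a^-,a^+)$. Let $W^-\subset\overline X$ and $W^+\subset\partial X$ be open neighbourhoods of $a^-$ and $a^+$. It suffices to show that
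$$
F=\bigcup_{\gamma^{-1}o\in W^-}\gamma W^+
$$
has full measure. Let $\xi$ be radial. There is a sequence $(\gamma_k)$ as above, for some $\alpha\neq\omega$ in $\Lambda$. Choose $W$, and then $q_0\in\Gamma$ with $q_0a^+\in W$. Since $q_0^{-1}\alpha\neq a^+$, the element $q_1=q_0a^n$ satisfies $q_1^{-1}\alpha\in W^-$ for $n$ large. Hence $\gamma_kq_1W^+\subset F$ for large $k$.

The open set $W'=W\cap q_1W^+$ meets $\Lambda$. Let $q$ be a high power of a hyperbolic element with attracting point in $W'$ and repelling point outside $\overline W$, so that $qW\subset W'$. Then $\gamma_kq\gamma_k^{-1}$ maps $I_k$ into $I_k\cap F$. By \eqref{shift}, it changes $\tau$ there by at most a constant $C(\xi)$.

For an integer $C$, let $E_C$ be the $G_\delta$ set of points lying in arbitrarily short open arcs $I$ which some element maps into $I\cap F$, while changing $\tau$ by at most $C$. We have shown that the $E_C$ cover $\Lrad$. By fact \ref{cover}, $\mu(E\times J)=0$ for every compact $E\subset E_C\setminus F$. So $F$ has full measure.

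Now take $(\alpha,\omega)=(a^-,a^+)$ and $q=a$. The limit in \eqref{shift} is the constant $-l$. Fact \ref{cover} with $F=\partial X$ gives $\mu(E\times J)\le2\mu(E\times J')$ for all compact sets $E$ in a set of full measure, whenever $J'$ is a neighbourhood of $J-l$. It follows that $\mu(Y)\le2\mu(Y-l)$ for all Borel $Y\subset\HH$. Translations of $\tau$ commute with $\Gamma$, so by ergodicity the translation by $l$ multiplies $\mu$ by a constant.

The translations with this property form a closed subgroup of $\R$. It contains all translation lengths, so it is $\R$. Therefore $\mu=e^{-\sigma\tau}d\nu\,d\tau$ for some $\sigma$ and some measure $\nu$ on $\Lrad$, which is conformal of dimension $\sigma$. The inequality above, applied to the powers of $a$, shows that $\sigma\ge0$. We conclude by (R1).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\subsection*{Sketch of the proof}
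We count the points of $\Gamma o$ near the half-horocycle, and obtain invariant measures on $\HH$ in the limit. By proposition \ref{unique}, the only question is whether they charge closed horocycles.

A horocycle which enters a cusp to depth $t$ makes about $A(t)$ turns near the boundary of the cusp. Before that, it follows longer closed horocycles, and it makes about $A(t-r)$ turns along the one at depth $-r$. Those turns bring it back to the compact part, and $G(L,t)$ compares the returns coming from $r\le L$ with $A(t)$. A half-horocycle may start in the middle of this approach, which is why $L$ must be fixed before $t$ tends to infinity.

\subsection*{Counting measures}
Let $u\in T^1X$ project to a vector with dense half-horocycle. Let $\xi=u^-\in\Lrad$, and let $H$ be the horocycle of $u$. Each $x\in X$ is the base point of a unique vector $g^{-\rho}h^su$, which defines coordinates $s(x)$ and $\rho(x)$. The number $\rho(x)$ is the depth of $x$ in $H$. The function $s$ is constant on the geodesics issued from $\xi$, and extends to an increasing bijection $\partial X\setminus\{\xi\}\to\R$. Define
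$$
N_T=\sum_{\gamma:\ 0\le s(\gamma o)\le T}\mathrm{Dirac}(\gamma^{-1}H),\qquad N_T[R]=N_T(\{|\tau|\le R\}),\qquad c_T=N_T[R_0].
$$
By \eqref{action}, $N_T[R]$ is the number of points of $\Gamma o$ with $0\le s\le T$ and $|\rho|\le R$. By density, the half-horocycle returns infinitely often near $o$, so $c_T\to\infty$. All error terms $O(1)$ below are uniform in $T$.

\begin{fact}\label{ends}
Fix $R$. The number of $\gamma$ such that $|\rho(\gamma o)|\le R$, and $s$ takes the value $0$ or $T$ on the closed ball of radius $R$ about $\gamma o$, is $O(1)$.
\end{fact}

Indeed, such a point $\gamma o$ is within $3R$ of $\pi u$ or of $\pi h^Tu$. So, on a compact subset of $\HH$, we change $N_T$ by $O(1)$ only if we test the condition $0\le s\le T$ at a point within bounded distance of $\gamma o$ instead of at $\gamma o$. In particular, for fixed $f\in C_c(T^1X)$, $\gamma\in\Gamma$ and relatively compact Borel $Y\subset\HH$,
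\begin{equation}\label{almost}
\int_0^T\bar f(h^su)\,ds=N_T(\hat f)+O(1),\qquad N_T(\gamma Y)=N_T(Y)+O(1).
\end{equation}

\subsection*{Passing near a cusp}
Fix a cusp. For $z\in Z$, let $\gamma_z$ be the unique element with $\gamma_z\zeta=z$ and $\gamma_z^{-1}\xi\in D$. Every element of $\Gamma$ is uniquely of the form $\gamma_zp^n$. Put
$$
t_z=\rho(\gamma_zo),\qquad s_{z,n}=s(\gamma_zp^n\eta)\quad(n\ne0).
$$
Since $\gamma_z^{-1}\xi\in[\eta,p\eta)$, we have
\begin{equation}\label{order}
s_{z,1}<s_{z,2}<\dots<s(z)<\dots<s_{z,-2}<s_{z,-1}.
\end{equation}
Define $k_z\in\Z$ by $u^+\in\gamma_zp^{k_z}D$, and put $L_z=t_z-\ell_{k_z}$ when $|k_z|\ge2$. Only points $z$ with $t_z$ large will matter, so we disregard the possible point $z=u^+$. These definitions and the next lemma make sense for any $u$ with $u^-\neq z$.

\begin{lem}\label{geom}
There is a constant $c_0$, depending only on the cusp, with the following properties. Consider a geodesic from $\xi$ to a point of $\gamma_zp^nD$.
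\begin{enumerate}
\item If $|n|\ge2$, then $|\rho(\gamma_zp^no)-(t_z-\ell_n)|\le c_0$, and the geodesic passes within $c_0$ of $\gamma_zo$ and of $\gamma_zp^no$.
\item If $|n|\ge2$, the depth in $B_z$ of a point $x$ of the geodesic is within $c_0$ of
$$
\min\bigl(t_z-\rho(x),\ \ell_n-t_z+\rho(x)\bigr).
$$
\item If $|n|\le1$, the geodesic has depth at most $c_0$ in $B_z$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply $\gamma_z^{-1}$, so that $\xi\in D$. The set $\Pi o$ accumulates only at $\zeta\notin\overline D$. So $\beta_\xi(p^no,o)=|p^n|+O(1)=\ell_n+O(1)$. As $\overline D$ and $\overline{U_2}$ are disjoint, the geodesic passes near $o$ when $|n|\ge2$. Applying $p^{-n}$, we see that it also passes near $p^no$. This proves (1).

Along the geodesic, the depth in $B$ has the form $\mathrm{const}-|r-r_0|+O(1)$. It is $O(1)$ at these two passages, which are $\ell_n+O(1)$ apart. This gives (2) for large $|n|$. For bounded $|n|$, both endpoints stay in a compact subset of $\partial X\setminus\{\zeta\}$, and (2) and (3) follow by compactness.
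\end{proof}

\begin{fact}\label{finite}
For each $L\ge0$, only finitely many $z$ satisfy $t_z\ge0$, $|k_z|\ge2$ and $L_z\le L$.
\end{fact}

Indeed, by lemma \ref{geom}(2) the point $\pi u$ is then within $L+c_0$ of $B_z$, and lemma \ref{cosets} applies.

Fix $R>0$. Let $Z_T(M)$ be the set of $z\in Z$ for which there is an $n$ with
\begin{equation}\label{witness}
|n|\ge M,\qquad|\rho(\gamma_zp^no)|\le R,\qquad0\le s_{z,n}\le T .
\end{equation}
For such $z$ and $n$ we have $|\ell_n-t_z|\le R+c_0$. In particular $t_z\ge\ell_M-R-c_0$ is large when $M$ is large. Let $J=[-c_0,c_0+1]$.

\begin{prop}\label{key}
\begin{enumerate}
\item There is a constant $C_R$ such that, for all $M\ge2$ and all $T$,
$$
N_T(U_M\times[-R,R])\le C_R\sum_{z\in Z_T(M)}A(t_z)+O(1).
$$
\item Let $r>R+c_0$ and $M'\ge2$. If $M$ is large enough, then for all $T$,
$$
N_T(U_{M'}\times(r+J))\ge\frac14\sum_{z\in Z_T(M)}A(t_z-r)-O(1).
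$$
\end{enumerate}
\end{prop}

\begin{proof}
The center of $(\gamma_zp^n)^{-1}H$ lies in $p^{-n}D$, so it lies in $U_M$ exactly when $|n|\ge M$. By lemma \ref{geom}(1) and fact \ref{ends}, we may replace $s(\gamma_zp^no)$ by $s_{z,n}$ in both counts. Each $z$ has at most $2A(t_z+R+c_0)$ integers $n$ satisfying \eqref{witness}, and (1) follows.

For (2), take $z\in Z_T(M)$ and $n$ as in \eqref{witness}. Consider the integers $j>0$ with
$$
t_z-r-1\le\ell_j\le t_z-r .
$$
For large $M$, they all exceed $M'$, and their number is at least $(1-e^{-1/2})A(t_z-r)-1\ge\frac14A(t_z-r)$. They satisfy $\rho(\gamma_zp^jo)\in r+J$. Since $\ell_j<\ell_n$, we have $j<|n|$, so $s_{z,j}<s_{z,n}\le T$ by \eqref{order}.

Suppose that $s_{z,j}<0$. Then $u^+$ lies between $\gamma_zp^j\eta$ and $\gamma_zp^n\eta$, so $|k_z|\ge j$ and $L_z\le r+1$. By fact \ref{finite} this is impossible when $M$ is large. Thus all these $j$ are counted.
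\end{proof}

\subsection*{Limit points}

\begin{lem}\label{compact}
For every $R$ there is a constant $C$ such that $N_T[R]\le C(c_T+1)$ for all $T$.
\end{lem}

\begin{proof}
The measures $N_T$ are carried by $\Lambda\times\R$. It suffices to show that each $H'\in\Lambda\times\R$ has a neighbourhood of mass $O(c_T+1)$.

Suppose that $\tau(H')\ge0$. The depth of $a_0^no$ in $H'$ changes by at most $|a_0|$ at each step, and tends to $-\infty$ in at least one direction. So some element of $\Gamma$ maps a neighbourhood of $H'$ into $\{|\tau|<R_0\}$, and \eqref{almost} gives the bound. Using \eqref{almost} again, we get it for every horocycle whose orbit meets $\{\tau\ge0\}$. This covers all radial centers.

There remain the parabolic centers, and we may assume that $H'=(\zeta,\tau)$. Take $R>|\tau|$ and $r>R+c_0$. For large $M$, the two parts of proposition \ref{key} give
$$
N_T(U_M\times[-R,R])\le4C_Re^{br/2}N_T(U_2\times(r+J))+O(1).
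$$
Since $r+J\subset[0,\infty)$, the right side is $O(c_T+1)$ by the first case.
\end{proof}

So the family $N_T/c_T$ is relatively compact for the vague topology. Its limit points as $T\to\infty$ give mass at least $1$ to $\{|\tau|\le R_0\}$. They are carried by $\Lambda\times\R$, and they are $\Gamma$-invariant by \eqref{almost}. Also by \eqref{almost}, the half-horocycle is equidistributed towards some measure if and only if all the limit points $\mu$ are proportional, and this measure is then a multiple of $m_\mu$. With proposition \ref{unique}, we obtain:

\begin{fact}\label{reduction}
Suppose that $\mu(\{\zeta\}\times\R)=0$ for every limit point $\mu$ and every cusp. Then $\Gamma$ is divergent and the half-horocycle is equidistributed towards $m$.
\end{fact}

\subsection*{Proof that (1) implies (2)}
Let $\mu$ be a limit point, and fix a cusp and $R,Q>0$. The finitely many $y\in Z$ with $d_y\le R+c_0$ contribute $O(A(t))$ to the sum in lemma \ref{cosets}. So by (C) there is a finite set $Y\subset Z$, on which $d_y>R+c_0$, such that
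$$
\sum_{y\in Y}A(t-d_y)\ge QA(t)\quad\text{for all large }t.
$$
Fix $M'$. For large $M$, proposition \ref{key} yields
\begin{align*}
\sum_{y\in Y}N_T(U_{M'}\times(d_y+J))&\ge\frac Q4\sum_{z\in Z_T(M)}A(t_z)-O(1)\\
&\ge\frac Q{4C_R}N_T(U_M\times[-R,R])-O(1).
\end{align*}
Divide by $c_T$ and pass to the limit, using the compact set $\overline{U_{M'}}$ on the left. Then let $M'\to\infty$. We get
$$
\sum_{y\in Y}\mu(\{\zeta\}\times(d_y+J))\ge\frac Q{4C_R}\,\mu(\{\zeta\}\times(-R,R)).
$$
By \eqref{action}, an element sending $\zeta$ to $y$ maps $\{\zeta\}\times(d_y+J)$ onto $\{y\}\times J$. So the left side is at most $\mu(\partial X\times J)$, which is finite and does not depend on $Q$. As $Q$ and $R$ are arbitrary, $\mu(\{\zeta\}\times\R)=0$. Fact \ref{reduction} applies. Since dense half-horocycles exist, this also proves that $\Gamma$ is divergent. \qed

\subsection*{An obstruction to equidistribution}

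\begin{prop}\label{obstruction}
There is a constant $c_1$, depending only on the cusp, with the following property. Suppose that $G(L_z+c_1,t_z)$ is bounded along a sequence of points $z\in Z$ with $k_z\ge2$ and $t_z\to\infty$. Then $(h^su)_{s\ge0}$ is equidistributed towards no measure.
\end{prop}

\begin{proof}
By fact \ref{finite}, $L_z\to\infty$. Let $x\in\Gamma o$ satisfy $|\rho(x)|\le R_0+1$ and $0\le s(x)<s(z)$. The geodesic from $\xi$ through $x$ ends in $\gamma_zp^nD$ for some $n\ge k_z$. The depth of $x$ in $B_z$ is bounded above and $t_z$ is large, so lemma \ref{geom}(2) gives $\ell_n\le t_z+O(1)$. By lemma \ref{geom}(1),
$$
d(x,\gamma_zp^no)\le|t_z-\ell_n|+O(1)\le t_z-\ell_n+c_1
$$
for a suitable constant $c_1$. So $x=\gamma_zp^n\gamma o$, where $|\gamma|\le L_z+c_1$ and $n\le A(t_z+c_1-|\gamma|)$.

Let $n_1=\lceil A(t_z+c_1)\rceil+1$, $T=s_{z,n_1}$ and $T'=s_{z,2n_1}$. Then $0<T<T'<s(z)$. Moreover $T\to\infty$, because the distinct points $\gamma_zp^{n_1}o$ stay within bounded distance of $\pi h^Tu$. All the points $x$ above have $s(x)<T$. Hence $N_T$ and $N_{T'}$ agree on $\{|\tau|\le R_0+1\}$, and
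$$
c_{T'}=c_T\le\sum_{|\gamma|\le L_z+c_1}A(t_z+c_1-|\gamma|)=O(A(t_z)).
$$
On the other hand, $\rho(\gamma_zp^no)=O(1)$ for $n_1<n\le2n_1$. By fact \ref{ends}, the positive measure $N_{T'}-N_T$ gives a fixed compact set a mass at least $n_1-O(1)\ge A(t_z)-O(1)$.

Along a subsequence, $N_T/c_T\to\mu$ and $N_{T'}/c_{T'}\to\mu'$. These two measures agree and are nonzero on $\{|\tau|<R_0+1\}$, but $\mu'\ne\mu$. So they are not proportional.
\end{proof}

\subsection*{Proof that (3) implies (1)}
Suppose that (C) fails for some cusp. Since $G$ is nondecreasing in $L$, there is a constant $C_0$ such that, for every $L$, there are arbitrarily large $t$ with $G(L,t)\le C_0$. We construct a vector to which proposition \ref{obstruction} applies.

Choose $q\in\Gamma$ with $q\zeta$ in the interior of $D$, and $M$ with $q\overline{U_M}\subset D$. Given large integers $n_i\ge2M+2$, put $w_0=1$ and $w_i=w_{i-1}p^{-n_i}q$. Since
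$$
p^{-n_i}q\overline{U_M}\subset p^{-n_i}D\subset U_M,
$$
the compact sets $w_i\overline{U_M}$ are nested. Let $\xi$ be a point of their intersection. Let $u$ be the vector with $u^-=\xi$, $u^+=\eta$ and $\rho(o)=0$.

For $z_i=w_{i-1}\zeta$, we have $\gamma_{z_i}=w_{i-1}p^{-n_i}$. As $w_{i-1}U_M\subset U_M$ and $\eta\notin U_M$, we have $w_{i-1}^{-1}\eta\notin U_M$. Therefore $|k_{z_i}-n_i|<M$. By lemma \ref{geom}(1), the geodesic of $u$ passes within bounded distance of $o$ and of every $w_io$, and
$$
\rho(w_{i-1}o)=L_{z_i}+O(1),\qquad\rho(w_io)=t_{z_i}+O(1)=\rho(w_{i-1}o)+\ell_{n_i}+O(1).
$$
As the $n_i$ are large, $\rho(w_io)$ increases to $+\infty$. Hence $\xi$ is radial, $\rho(w_io)=|w_i|+O(1)$, and
\begin{equation}\label{itinerary}
L_{z_i}=|w_{i-1}|+O(1),\qquad t_{z_i}=|w_{i-1}|+\ell_{n_i}+O(1).
\end{equation}
All the constants here are independent of the sequence $(n_i)$.

We now choose this sequence by induction. Given $w_{i-1}$, use \eqref{itinerary} to fix a number $L$ which exceeds $L_{z_i}+c_1$ whatever the later choices. Take a large $t$ with $G(L,t)\le C_0$. Since $\ell_{n+1}-\ell_n\to0$, we can take $n_i$ such that $|w_{i-1}|+\ell_{n_i}$ is within $1$ of $t$. By lemma \ref{cusp}(1), $G(L_{z_i}+c_1,t_{z_i})$ is then bounded independently of $i$.

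There are infinitely many choices at each step, and different sequences give different points $\xi$. So we can avoid any countable set, and arrange that both halves of the horocycle of $u$ are dense. By proposition \ref{obstruction}, the positive half is equidistributed towards no measure. \qed

\subsection*{End of the proof}
Clearly (2) implies (3), so only the last assertion remains. Let $u$ be the vector just constructed. Choose $\psi=\bar f$ with $f\ge0$ and $\hat f\ge1$ on $\{|\tau|\le R_0\}$. Since $u$ has two limit points which are not proportional, there are $\varphi\in C_c(T^1S)$ and $\theta<\theta'$ such that, for $v=u$, each of the inequalities
$$
\int_0^T(\varphi-\theta\psi)(h^sv)\,ds<0,\qquad\int_0^T(\varphi-\theta'\psi)(h^sv)\,ds>0
$$
holds for arbitrarily large $T$, with a margin tending to infinity.

The set of $v\in\EE$ for which each inequality holds for arbitrarily large $T$ is a $G_\delta$. It contains the whole orbit of $u$, so it is dense in $\EE$. After removing a meagre set, all its points have dense half-horocycles. The limit points attached to any of them give positive mass to $\hat f$, so they are not all proportional. \qed

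\section{Proof of Theorem \ref{pointwise}}\label{proofpointwise}

We keep the notation of section \ref{proofmain}, and assume that the Bowen--Margulis measure is finite.

\subsection*{Reformulation}
By (R2) and lemma \ref{cusp}(1), for $L\ge0$,
\begin{equation}\label{integral}
G(L,t)\asymp1+\int_0^Le^{\delta r}\,\frac{A(t-r)}{A(t)}\,dr .
\end{equation}
So bounded changes of $L$ and $t$ change $G(L,t)$ by a bounded factor. If $t\to\infty$ while $t-L$ stays bounded, then $G(L,t)$ is at least a constant times $e^{\delta t}/A(t)$, which tends to infinity by lemma \ref{cusp}(3). Thus excursions of bounded length, and points $z$ with bounded $k_z$, never matter.

By lemma \ref{geom} and \eqref{order}, with finitely many exceptions, the long positive excursions correspond to the points $z$ with $k_z$ and $t_z$ large and positive. They satisfy $t_1=L_z+O(1)$ and $t_2=t_z+O(1)$. The criterion of the theorem is therefore equivalent to the following one: for each cusp,
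\begin{equation}\label{criterion}
G(L_z,t_z)\to\infty\quad\text{as }t_z\to\infty\text{ with }k_z\ge2 .
\end{equation}
If \eqref{criterion} fails, proposition \ref{obstruction} shows that the half-horocycle is equidistributed towards no measure.

\subsection*{The criterion is sufficient}

\begin{lem}\label{lower}
There are positive constants $R_1,c_2,\kappa$ such that, if $j\ge2$ and $t_z-\ell_j\ge c_2$, then at least $\kappa e^{\delta(t_z-\ell_j)}$ points of $\Gamma o$ satisfy $|\rho|\le R_1$ and $s_{z,j}\le s<s_{z,j+1}$.
\end{lem}

\begin{proof}
Let $O\subset\overline X$ be a small open neighbourhood of a limit point interior to $D$. We can choose it with closure disjoint from $\overline{U_2}$, and such that every geodesic from $\overline{U_2}$ through a point of $O\cap X$ ends in $D$. Recall that $(\gamma_zp^j)^{-1}\xi\in U_2$. So if $\gamma o\in O$, the point $x=\gamma_zp^j\gamma o$ satisfies $s_{z,j}\le s(x)<s_{z,j+1}$ and $\rho(x)=t_z-\ell_j-|\gamma|+O(1)$. Apply (R2).
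\end{proof}

Assume \eqref{criterion}, and fix a cusp and $R>0$. By proposition \ref{key}(1) and fact \ref{reduction}, it suffices to find $\varepsilon(M)\to0$ such that, for large $T$,
\begin{equation}\label{goal}
\sum_{z\in Z_T(M)}A(t_z)\le\varepsilon(M)\,c_T .
\end{equation}
By lemma \ref{compact}, we may replace $c_T$ here by $N_T[R_1]$. We may also assume that $c_2>R+c_0$.

Let $M$ be large, $z\in Z_T(M)$, and let $n$ be as in \eqref{witness}. If $j\ge2$ and $t_z-\ell_j\ge c_2$, then $j<|n|$, and so $s_{z,j+1}\le T$. We split $Z_T(M)$ into two parts.

\emph{Points with $s_{z,2}\ge0$.} For each of them, lemma \ref{lower} with $j=2$ provides at least a constant times $e^{\delta t_z}$ points $x$ counted by $N_T[R_1]$. For such an $x$, the point $\gamma_zo$ is within bounded distance of the point with coordinates $(s(x),t_z)$, by lemma \ref{geom}(1). So a given $x$ arises from boundedly many $z$ with $t_z\in[i,i+1)$. The number of these $z$ is therefore $O(e^{-\delta i}N_T[R_1])$. The contribution of this part to \eqref{goal} is at most a constant times
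$$
N_T[R_1]\sum_{i\ge\ell_M-R-c_0-1}A(i)e^{-\delta i},
$$
and the sum tends to $0$ as $M\to\infty$, by lemma \ref{cusp}(3).

\emph{Points with $s_{z,2}<0$.} Here $u^+$ lies between $\gamma_zp^2\eta$ and $\gamma_zp^n\eta$, so $|k_z|\ge2$. If $k_z$ were negative, we would have $|k_z|\ge|n|$ and $L_z\le R+c_0$, which fact \ref{finite} excludes for large $M$. So $k_z\ge2$, and $L_z$ is large. We apply lemma \ref{lower} to all $j>k_z$ with $t_z-\ell_j\ge c_2$. Using $A'\ge A/2$ and $\ell_{k_z+1}\le\ell_{k_z}+1$, we get
$$
N_T[R_1]\ge\kappa\sum_je^{\delta(t_z-\ell_j)}\ge\frac\kappa2\int_{c_2}^{L_z-1}e^{\delta r}A(t_z-r)\,dr .
$$
By \eqref{integral} and \eqref{criterion}, it follows that $A(t_z)\le\varepsilon_1(M)N_T[R_1]$, where $\varepsilon_1(M)\to0$.

For these $z$, the point $\gamma_zo$ is within bounded distance of $\pi g^{-t_z}u$. So each unit interval contains boundedly many of the $t_z$. Since $A$ grows at least exponentially, the sum of the $A(t_z)$ over this part is at most a constant times its largest term. This proves \eqref{goal}.

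\subsection*{A horocycle with one equidistributed half}
Suppose that (C) fails, and let $u$ be the vector constructed in section \ref{proofmain}. Both halves of its horocycle are dense, and the positive half is not equidistributed. The ray $(g^{-t}u)_{t\ge0}$ makes positive excursions $[L_{z_i}+O(1),t_{z_i}+O(1)]$, and $L_{z_{i+1}}=t_{z_i}+O(1)$. So all its other excursions have bounded length. The criterion therefore holds for the opposite orientation of $S$, and $(h^su)_{s\le0}$ is equidistributed towards $m$. \qed

\medskip
The finiteness of the Bowen--Margulis measure was used through (R2), and we do not know how to do without it.

\begin{question}\rm
If the Bowen--Margulis measure is infinite and (C) fails, can the equidistributed half-horocycles still be described in terms of the excursions of the geodesic ray?
\end{question}

\section{Proof of Theorem \ref{pinching}}\label{proofpinching}

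\subsection*{Pinching implies (C)}
By lemma \ref{cusp}(1), $G(L,t)\ge\sum_{|\gamma|\le L}e^{-b|\gamma|/2}$. So (C) holds if the Poincar\'e series of $\Gamma$ diverges at $b/2$, and in particular if $b<2\delta$.

If $S$ has finite area, this series diverges at $1$. Indeed, since the curvature is at most $-1$, a ball of fixed radius about $\gamma o$ is seen from $o$ under an angle $O(e^{-|\gamma|})$. If $\sum e^{-|\gamma|}$ were finite, the Borel--Cantelli lemma would show that $\Lrad$ has zero angular measure. But its complement is countable. This proves (1).

\subsection*{Birkhoff averages}
Let $S$ have finite area, and let $b<2$. All nonperiodic half-horocycles are dense, hence equidistributed towards $m$. To prove (2), it remains to show that their averages are tight. Fix a cusp, take $R=c_0+1$, and fix $M$ large. Proposition \ref{key}(2) and lemma \ref{compact} give
\begin{equation}\label{linear}
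\sum_{z\in Z_T(M)}A(t_z)=O(c_T+1)=O(T+1).
\end{equation}

Let $N$ be large. Suppose that $\pi h^su$ has depth at least $N$ in $B_z$, where $0\le s\le T$ and $s\neq s(z)$. Define $n$ by $(h^su)^+\in\gamma_zp^nD$. By lemma \ref{geom}, $t_z\ge N-c_0$ and $\ell_n\ge t_z+N-c_0$. Choose $j>0$ with $|\ell_j-t_z|\le1$. Then $M\le j<|n|$, so $s_{z,j}\le T$. If $s_{z,j}<0$, then $|k_z|\ge j$ and $L_z\le1$, which fact \ref{finite} excludes for large $N$. Hence $z\in Z_T(M)$.

The geodesics from $\xi$ to $\gamma_zp^nD$ cut an arc of bounded length on the horocycle centered at $\xi$ through $\gamma_zp^no$. This follows by compactness after applying $(\gamma_zp^n)^{-1}$. For $r\ge0$, the map $g^{-r}$ contracts unstable horocycles by a factor at least $e^{r}$. So these geodesics cut an arc of length $O(e^{t_z-\ell_n})$ on $H$. The time spent at depth at least $N$ in $B_z$ is thus at most a constant times
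$$
\sum_{i\ge N-c_0-1}e^{-i}A(t_z+i+1)=O\bigl(e^{-(1-b/2)N}A(t_z)\bigr).
$$
By \eqref{linear}, the total time spent at depth at least $N$ in the cusp before time $T$ is $O(e^{-(1-b/2)N}(T+1))$. The averages are therefore tight. Their limit points are probability measures proportional to $m$, which proves (2).

\subsection*{Counterexamples}
Let $S_0$ and $b>2\delta_0$ be as in (3). Since $S_0$ has a cusp, $\delta_0>1/2$ \cite{Be}. Choose $\varepsilon>0$ and $\chi_0$ such that
$$
1+\varepsilon<2\delta_0,\qquad2(1+\varepsilon)\delta_0<\chi_0,\qquad\chi_0^2+\varepsilon\le(1-\varepsilon)b^2 .
$$
Choose a smooth function $\chi:[0,\infty)\to[1,\chi_0]$, equal to $1$ near $0$, with $|\chi'|\le\varepsilon$ and $\int_0^t\chi\le(1+\varepsilon)t$, and equal to $\chi_0$ on arbitrarily long intervals. It suffices to place these intervals very far from one another, with $\chi=1$ on most of the space between them.

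One cusp of $S_0$ has a neighbourhood $[0,\infty)\times\R/\Z$ with metric $dt^2+\lambda_0^2e^{-2t}dx^2$. Replace this metric by
$$
dt^2+\lambda(t)^2dx^2,\qquad\lambda(t)=\lambda_0\exp\Bigl(-\int_0^t\chi\Bigr).
$$
Its curvature $\chi'-\chi^2$ lies in $[-\chi_0^2-\varepsilon,-1+\varepsilon]$. The new surface $S$ is geometrically finite, and its area is at most that of $S_0$.

The identity $S_0\to S$ is $1$-Lipschitz. The map $S\to S_0$ given by $(t,x)\mapsto((1+\varepsilon)t,x)$ in the cusp, and by the identity elsewhere, is $(1+\varepsilon)$-Lipschitz. Comparing orbital distances, we find
$$
\delta_\Pi\le\frac{1+\varepsilon}2<\delta_0\le\delta\le(1+\varepsilon)\delta_0<\frac{\chi_0}2
$$
for every cusp. Since $\delta_\Pi<\delta$ for all cusps, the Bowen--Margulis measure is finite \cite[Th\'eor\`emes A et B]{DOP}.

For every $L$, there are arbitrarily large $t$ such that $\chi=\chi_0$ on $[(t-L)/2,t/2]$. For these $t$,
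$$
G(L,t)=\sum_{|\gamma|\le L}e^{-\chi_0|\gamma|/2}\le\sum_{\gamma\in\Gamma}e^{-\chi_0|\gamma|/2}<\infty .
$$
So (C) fails. Finally, multiply all lengths by $\sqrt{1-\varepsilon}$. This brings the curvature into $[-b^2,-1]$ and preserves the other properties. \qed

\begin{thebibliography}{DPPS}

\bibitem[Be]{Be} A. F. Beardon, \emph{The exponent of convergence of Poincar\'e series}, Proc. London Math. Soc. 18 (1968).

\bibitem[Bo]{Bo} B. H. Bowditch, \emph{Geometrical finiteness with variable negative curvature}, Duke Math. J. 77 (1995).

\bibitem[Bu]{Bu} M. Burger, \emph{Horocycle flow on geometrically finite surfaces}, Duke Math. J. 61 (1990).

\bibitem[BC]{BC} S. Burniol Clotet, \emph{Topology of horocycles on geometrically finite nonpositively curved surfaces}, arXiv:2312.07719.

\bibitem[CK]{CK} I. Choi and D. M. Kim, \emph{Invariant measures on the space of measured laminations for subgroups of mapping class group}, arXiv:2510.23256.

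\bibitem[Da1]{Da1} F. Dal'bo, \emph{Remarques sur le spectre des longueurs d'une surface et comptages}, Bol. Soc. Brasil. Mat. 30 (1999).

\bibitem[Da2]{Da2} F. Dal'bo, \emph{Topologie du feuilletage fortement stable}, Ann. Inst. Fourier 50 (2000).

\bibitem[DOP]{DOP} F. Dal'bo, J.-P. Otal and M. Peign\'e, \emph{S\'eries de Poincar\'e des groupes g\'eom\'etriquement finis}, Israel J. Math. 118 (2000).

\bibitem[DPPS]{DPPS} F. Dal'bo, M. Peign\'e, J.-C. Picaud and A. Sambusetti, \emph{On the growth of nonuniform lattices in pinched negatively curved manifolds}, J. Reine Angew. Math. 627 (2009).

\bibitem[DS]{DS} S. G. Dani and J. Smillie, \emph{Uniform distribution of horocycle orbits for Fuchsian groups}, Duke Math. J. 51 (1984).

\bibitem[Ed]{Ed} S. C. Edwards, \emph{Effective equidistribution of the horocycle flow on geometrically finite hyperbolic surfaces}, arXiv:1903.04290.

\bibitem[F]{F} H. Furstenberg, \emph{The unique ergodicity of the horocycle flow}, Lecture Notes in Math. 318, Springer, 1973.

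\bibitem[HI]{HI} E. Heintze and H.-C. Im Hof, \emph{Geometry of horospheres}, J. Differential Geom. 12 (1977).

\bibitem[Ma]{Ma} B. Marcus, \emph{Unique ergodicity of the horocycle flow: variable negative curvature case}, Israel J. Math. 21 (1975).

\bibitem[MS]{MS} F. Maucourant and B. Schapira, \emph{Distribution of orbits in $\R^2$ of a finitely generated group of $SL(2,\R)$}, arXiv:1204.5158.

\bibitem[Pe]{Pe} M. Peign\'e, \emph{On some exotic Schottky groups}, Discrete Contin. Dyn. Syst. 31 (2011).

\bibitem[Ro]{Ro} T. Roblin, \emph{Ergodicit\'e et \'equidistribution en courbure n\'egative}, M\'em. Soc. Math. Fr. 95 (2003).

\bibitem[Sa]{Sa} O. Sarig, \emph{Invariant Radon measures for horocycle flows on Abelian covers}, Invent. Math. 157 (2004).

\bibitem[S1]{S1} B. Schapira, \emph{Lemme de l'ombre et non divergence des horosph\`eres d'une vari\'et\'e g\'eom\'etriquement finie}, Ann. Inst. Fourier 54 (2004).

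\bibitem[S2]{S2} B. Schapira, \emph{Equidistribution of the horocycles of a geometrically finite surface}, Int. Math. Res. Not. (2005); arXiv:math/0306258.

\bibitem[S3]{S3} B. Schapira, \emph{Density and equidistribution of one-sided horocycles of a geometrically finite hyperbolic surface}, arXiv:0909.3929.

\bibitem[S4]{S4} B. Schapira, \emph{Densit\'e de demi-horocycles sur une surface hyperbolique g\'eom\'etriquement infinie}, arXiv:1103.0443.

\bibitem[TW]{TW} N. Tamam and J. M. Warren, \emph{Effective equidistribution of horospherical flows in infinite volume rank one homogeneous spaces}, arXiv:2007.03135.

\end{thebibliography}

\end{document}
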